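\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\BW}{\operatorname{BW}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Tw}{\mathrm{Tw}}
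\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gt}{\mathbin{\widehat\otimes}}
\newcommand{\W}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\title{Weakly Pointed Fusion $\Pi$-supercategories\\
and eighth roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kawasumi classified weakly pointed fusion $\Pi$-supercategories with split unit over a field $k$ of characteristic not two, provided that $k$ carries a \emph{Brauer--Wall reference category}, and he decided whether it does for $k=\C,\R,\F_5$.
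We decide this for every $k$: a reference category fails to exist exactly when $k$ contains a primitive fourth root of unity but no primitive eighth root of unity.
We compute the obstruction cocycle in closed form, and obtain an explicit classification that needs no further hypothesis on the field.
For every $k$ and every finite group $G$, we also determine the stacking group $\cT_k(G)$ and decide when its degree map splits.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $k$ denotes a field in which $2\ne0$, and all algebras, categories and functors are $k$-linear.
Algebras and modules have finite dimension.
Group cochains are normalized, with trivial action on the coefficients.
For supercategories we use the sign rules of \cite{BE,K}. In particular,
\begin{equation}
\label{eq:interchange}
 (f'\otimes u')(f\otimes u)=(-1)^{|u'||f|}f'f\otimes u'u .
\end{equation}

Graded extensions of fusion categories over algebraically closed fields are governed by the obstruction theory of \cite{ENO}, which has enriched versions in \cite{JMPP,DN}.
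For fusion categories over general fields, see \cite{Sanford}.
Kawasumi \cite{K} introduced the class $\W_k$ of weakly pointed fusion $\Pi$-supercategories with split unit.
Over $\C$ these categories describe fermionic anomalies in $1+1$ dimensions \cite{KT}.

The main theorem of \cite{K} describes $\W_k$ by group cochains when a Brauer--Wall reference category exists.
Existence is shown there to be equivalent to the vanishing of a degree-four class $o_4(k)$ on the Brauer--Wall group $\BW(k)$.
Over $\C$ and $\R$ this class lies in a trivial group, and over $\F_5$ it is shown to be nontrivial by a matrix computation \cite[Theorem~6.5]{K}.
For a general field, \cite[Remark~6.9]{K} points out that the cochain equation has to be corrected by a cocycle representing $o_4(k)$, but this cocycle is left undetermined.
Related $k$-invariants for $\R$ and $\C$ are computed in \cite{BLM}.

Here we compute the cocycle for all $k$.
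The group $\BW(k)$ contains the Brauer group of $k$ and is often infinite, yet the answer depends only on the roots of unity in $k$.

\subsection{Summary of definitions and results}

We begin with the notions taken from \cite[Sections~3 and~4]{K}.

\begin{definition}
\label{def:weakly-pointed}
Let $\cA$ be a monoidal supercategory with an object $\pi$ and an odd isomorphism $\pi\to\one$.
Suppose that its even morphisms form an essentially small rigid semisimple category with finite-dimensional Hom spaces, and that the unit is split, $\End(\one)=k$.
We say that $\cA$ is a \emph{weakly pointed category} if $X\otimes X^*$ is a sum of copies of $\one$ and $\pi$ for each simple $X$.

The classes of simple objects under homogeneous isomorphism then form a group $G_\cA$, and $X\mapsto[\End(X)]$ is a homomorphism $\rho_\cA:G_\cA\to\BW(k)$ \cite[Proposition~3.14]{K}.
The class $\W_k$ consists of the weakly pointed categories with $G_\cA$ finite.
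A \emph{Brauer--Wall reference category} is a weakly pointed category for which $\rho_\cA$ is bijective.
\end{definition}

\begin{definition}
The field $k$ is \emph{exceptional} if it contains a primitive fourth root of unity but no primitive eighth root of unity.
Whenever $-1$ is a square in $k$, we fix $i\in k$ with $i^2=-1$.

Let $\epsilon:\BW(k)\to\Z/2\Z$ be the parity homomorphism.
For a homomorphism $x:G\to\Z/2\Z$, we write $x^r$ for the cochain $(g_1,\dots,g_r)\mapsto x(g_1)\cdots x(g_r)$.
In an exponent, its values are read in $\{0,1\}\subset\Z$.
\end{definition}

\begin{theorem}[Theorems~\ref{thm:universal} and~\ref{thm:existence}]
A Brauer--Wall reference category over $k$ exists if and only if $k$ is not exceptional.
The obstruction $o_4(k)$ is trivial if $-1$ is not a square in $k$, and is represented by $i^{\epsilon^4}$ otherwise.
\end{theorem}

For example, reference categories exist over $\mathbb Q$ and over every formally real field, but not over $\mathbb Q(i)$.
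They exist over $\F_q$ exactly when $q\not\equiv5\pmod8$, and over $\mathbb Q_p$ exactly when $p\not\equiv5\pmod8$.

\begin{definition}
\label{def:twist}
A \emph{pair} on a group $G$ is an element $(\nu,\omega)\in Z^2(G,\Z/2\Z)\times C^3(G,k^\times)$.
We write $(\nu,\omega)\sim_G(\nu',\omega')$ if, for some $\lambda\in C^1(G,\Z/2\Z)$ and $\beta\in C^2(G,k^\times)$,
\begin{equation}
\label{eq:gauge}
 \nu'=\nu+\delta\lambda,\qquad
 \omega'=\omega\,(\delta\beta)^{-1}(-1)^{\nu'\smile\lambda+\lambda\smile\nu}.
\end{equation}
A \emph{twist} $(G,\rho,\nu,\omega)$ consists of a finite group $G$, a homomorphism $\rho:G\to\BW(k)$, and a pair satisfying
\begin{equation}
\label{eq:twist}
 \delta\omega=
 \begin{cases}
 (-1)^{\nu\smile\nu}\,i^{(\epsilon\circ\rho)^4}&\text{if $k$ is exceptional},\\
 (-1)^{\nu\smile\nu}&\text{otherwise}.
 \end{cases}
\end{equation}
Twists form a class $\Tw_k$.
We write $(G,\rho,\nu,\omega)\sim(H,\rho',\nu',\omega')$ if some isomorphism $\phi:G\to H$ satisfies $\phi^*\rho'=\rho$ and $(\nu,\omega)\sim_G(\phi^*\nu',\phi^*\omega')$.
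Apart from the first line of \eqref{eq:twist}, these are the twists and gauges of \cite{K}.
\end{definition}

\begin{theorem}[Theorem~\ref{thm:classification}]
Over every field $k$ of characteristic not two, the monoidal superequivalence classes in $\W_k$ are in bijection with $\Tw_k/{\sim}$.
\end{theorem}

\begin{definition}
For a finite group $G$, let $\cT_k(G)$ be the set of categories $\cA\in\W_k$ with a labeling $G\cong G_\cA$, up to monoidal superequivalences that respect the labels.
It is an abelian group under stacking \cite[Theorem~4.18]{K}, an operation recalled in Definition~\ref{def:stack}.
The \emph{degree map} is the homomorphism
\[
 d:\cT_k(G)\longrightarrow\Hom(G,\BW(k)),\qquad[\cA]\longmapsto\rho_\cA .
\]
The product of two pairs is
\begin{equation}
\label{eq:star}
\begin{gathered}
 (\nu,\omega)\star(\nu',\omega')=\bigl(\nu+\nu',\ \omega\omega'(-1)^{\nu\smile_1\nu'}\bigr),\\
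 (\nu\smile_1\nu')(g,h,\ell)=\nu(gh,\ell)\nu'(g,h)+\nu(g,h\ell)\nu'(h,\ell).
\end{gathered}
\end{equation}
The $\sim_G$-classes of pairs with $\delta\omega=(-1)^{\nu\smile\nu}$ form the supercohomology group $\SH_k(G)$ under $\star$.
\end{definition}

\begin{theorem}[Theorems~\ref{thm:stacking} and~\ref{thm:splitting}]
The kernel of $d$ is $\SH_k(G)$.
The map $d$ is a split surjection if and only if at least one of the following holds:

(1) $-1$ is not a square in $k$;

(2) every homomorphism $G\to\Z/2\Z$ lifts to $\Z/4\Z$.

\noindent
In the remaining cases, the image of $d$ and a presentation of $\cT_k(G)$ are given by Theorem~\ref{thm:stacking}(2).
\end{theorem}

The splitting for $k=\R$, and the necessity of (2) for $k=\C$, are \cite[Theorems~7.9 and~7.8]{K}.
The closed cochain formulas for the product that \cite{K} gives over these two fields are neither used nor extended here.

Sections~\ref{sec:superalgebras} and~\ref{sec:frames} adapt the formalism of \cite{K} to categories whose pentagon commutes only up to a scalar.
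The new arguments begin in Section~\ref{sec:cyclic}, where we show that over a cyclic group this scalar can be made a fourth root of unity, and find its square.
Section~\ref{sec:reference} passes to all of $\BW(k)$ by compactness, and Section~\ref{sec:stacking} treats stacking.

\section{Central Simple Superalgebras}
\label{sec:superalgebras}

This section records what we need about central simple superalgebras and their module categories.

\begin{proposition}
\label{prop:facts}
(1) $\BW(k)$ is a torsion abelian group.
If $-1$ is a square in $k$, then the class $a_0$ of $\Cl_1=k[\xi]/(\xi^2-1)$, with $\xi$ odd, has order two, and $\BW(k)=\langle a_0\rangle\oplus\ker\epsilon$.

(2) Let $M,N$ be Morita equivalences between the same two central simple superalgebras.
The bimodule maps $M\to N$ of all degrees form a one-dimensional super vector space, whose nonzero elements are invertible.

(3) Let $A$ be central simple and let $\tau$ be the signed swap of $A\gt A$.
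If $v\in A\gt A$ is nonzero and homogeneous, and $vy=(-1)^{|v||y|}\tau(y)v$ for all homogeneous $y$, then $|v|=\epsilon([A])$.
\end{proposition}
\begin{proof}
By \cite[Theorem~3]{Wall}, $\BW(k)$ has a filtration with quotients $\operatorname{Br}(k)$, $k^\times/(k^\times)^2$ and $\Z/2\Z$, so it is torsion.
If $i\in k$, then $\xi\mapsto i\xi$ identifies $\Cl_1$ with its opposite superalgebra.
Since $\epsilon(a_0)=1$, this proves (1).
Parts (2) and (3) are \cite[Propositions~2.8 and~2.9]{K}.
\end{proof}

\begin{definition}
Let $\Mod(A)$ be the supercategory of graded right $A$-modules and $A$-linear maps of all degrees.
A \emph{block of class $a\in\BW(k)$} is a supercategory superequivalent to $\Mod(A)$ for a central simple $A$ with $[A]=a$.
\end{definition}

A block has a parity shift $\Pi$ and an odd supernatural isomorphism $z:\Pi\Rightarrow\id$.
If $S$ is a simple object, then every object is evenly isomorphic to a sum of copies of $S$ and $\Pi S$.
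The endomorphism superalgebra of a nonzero object is central simple of class $a$.
If $a=0$, then $\End(S)=k$.

We write $\overline{\mathcal E}$ for the completion of a supercategory $\mathcal E$ under finite sums and even retracts.
Superfunctors from $\mathcal E$ to a block extend to $\overline{\mathcal E}$, and supernatural transformations extend uniquely; the same holds in several variables.
The extension of a fully faithful superfunctor is a superequivalence if the image generates the target under sums and even retracts \cite[Propositions~4.4 and~4.6]{K}.
The following is a version of \cite[Proposition~3.15]{K}.

\begin{lemma}
\label{lem:line}
Let $\cB_1,\dots,\cB_r,\mathcal D$ be blocks, $r\ge1$, and put $\cB=\cB_1\boxtimes\dots\boxtimes\cB_r$.

(1) $\overline\cB$ is a block whose class is the sum of the classes of the $\cB_j$.
Every fully faithful $F:\cB\to\mathcal D$ extends to a superequivalence $\overline\cB\to\mathcal D$.

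(2) For fully faithful $F,F':\cB\to\mathcal D$, the super vector space $\Nat(F,F')$ has dimension one.
Its nonzero elements are homogeneous isomorphisms.
\end{lemma}
\begin{proof}
The image of $F$ contains a nonzero object and an object oddly isomorphic to it, so it generates $\mathcal D$.
This gives the second assertion of (1).
For the first, apply the second to the external tensor product
\[
 \Mod(A_1)\boxtimes\dots\boxtimes\Mod(A_r)\longrightarrow\Mod(A_1\gt\cdots\gt A_r),
\]
which is fully faithful because all modules are projective.
In (2) we may now assume that $F,F'$ are superequivalences $\Mod(A)\to\Mod(D)$.
Evaluation at $A$ identifies $\Nat(F,F')$ with the space of bimodule maps between the Morita equivalences $F(A)$ and $F'(A)$.
Apply Proposition~\ref{prop:facts}(2).
\end{proof}

\section{Frames}
\label{sec:frames}

We drop the pentagon axiom from the definition of a weakly pointed category and keep track of its failure.
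The resulting objects are a categorical form of the even systems of \cite[Section~5]{K}.
The way in which the failure changes under twisting is familiar from \cite[Section~8]{ENO} and \cite{K}.
We give proofs because we need the statements in this generality.

\subsection{Frames and their defects}

\begin{definition}
\label{def:frame}
Let $G$ be a monoid and $\rho:G\to\BW(k)$ a homomorphism.
A \emph{frame $\cC$ over $\rho$} consists of blocks $\cC_g$ of class $\rho(g)$, fully faithful superfunctors $\otimes:\cC_g\boxtimes\cC_h\to\cC_{gh}$, an object $\one$ of the neutral block, and even supernatural isomorphisms
\[
 \alpha_{X,Y,Z}:(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z),\qquad
 l_X:\one\otimes X\to X,\qquad r_X:X\otimes\one\to X .
\]
We require that $l_\one=r_\one$, and that $\alpha_{X,Y,Z}$ is the evident composite of unitors if one of $X,Y,Z$ is $\one$.
Unitors are suppressed from now on.

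For objects $X,Y,Z,W$ of degrees $g,h,\ell,m$, let $P_{\mathrm{long}}$ and $P_{\mathrm{short}}$ be the composites of three and of two associators from $((X\otimes Y)\otimes Z)\otimes W$ to $X\otimes(Y\otimes(Z\otimes W))$.
By Lemma~\ref{lem:line},
\begin{equation}
 P_{\mathrm{long}}=O_\cC(g,h,\ell,m)\,P_{\mathrm{short}}
\end{equation}
for a cochain $O_\cC$ with values in $k^\times$, which is normalized by the unit condition.
We call $O_\cC$ the \emph{defect}.
The \emph{trivial frame} $\cI$ over $\rho=0$ has $\cI_g=\Mod(k)$, with the usual tensor product and constraints.
\end{definition}

Number the three gaps in the word $XYZW$ by $1,2,3$.
An ordering of the gaps says in which order the products are formed, and so determines a bracketing.
The two paths of the pentagon are
\begin{equation}
\label{eq:edges}
 123\to213\to231\to321
 \qquad\text{and}\qquad
 123\to132,\quad312\to321 .
\end{equation}
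Here $132$ and $312$ both give the bracketing $(X\otimes Y)\otimes(Z\otimes W)$.

\begin{proposition}
\label{prop:frames-categories}
(1) The components of a weakly pointed category $\cA$ form a frame over $\rho_\cA$ with defect $1$.

(2) If $G$ is a group and $\cC$ is a frame over $\rho$ with defect $1$, then $\bigoplus_g\cC_g$ is a weakly pointed category with group $G$ and homomorphism $\rho$.

(3) There is a frame over the identity map of $\BW(k)$.
\end{proposition}
\begin{proof}
Part (1) is contained in \cite[Propositions~3.14, 3.15 and Lemma~3.16]{K}.

(2) Full faithfulness gives $\End(\one)\gt\End(\one)\cong\End(\one)\neq0$, so $\End(\one)=k$.
Put $\pi=\Pi\one$.
Only rigidity needs an argument, and we follow the proof of \cite[Proposition~5.20]{K}.
Let $X\in\cC_g$ be simple and put $D=\End(X)$.
Choose a simple $Y\in\cC_{g^{-1}}$, of the appropriate parity, with a nonzero even map $\ev:Y\otimes X\to\one$.
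Since $\End(Y)$ is the opposite of $D$, we have $\dim\End(Y\otimes X)=(\dim D)^2$, and so $\dim\Hom(Y\otimes X,\one)=\dim D$.
The map $f\mapsto\ev\circ(\id\otimes f)$ from $D$ to this space is injective, as $D$ is a division superalgebra.
Hence it is bijective.
By full faithfulness,
\[
 \Hom(T,X\otimes V)\longrightarrow\Hom(Y\otimes T,V),\qquad f\longmapsto(\ev\otimes\id)\,\alpha^{-1}(\id\otimes f),
\]
is then bijective for all $T$ of the form $X\otimes V'$.
These objects generate, so it is bijective for all $T$, and $Y$ is a left dual of $X$.
The argument for right duals is symmetric.

(3) By \cite[Lemma~5.9]{K}, an even system exists over every $k$.
It consists of central division superalgebras $D_a$ for $a\in\BW(k)$, Morita equivalences $M_{a,b}$ from $D_a\gt D_b$ to $D_{a+b}$, and even isomorphisms between the two triple composites, all of them canonical when an index is $0$.
Put $\cC_a=\Mod(D_a)$ and $X\otimes Y=(X\otimes_kY)\otimes_{D_a\gt D_b}M_{a,b}$.
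The even isomorphisms induce $\alpha$, as in \cite[Definition~5.19]{K}.
\end{proof}

The defect of the frame in (3) is the pentagon scalar of \cite{K}.
By definition, $o_4(k)$ is its class in $H^4(\BW(k),k^\times)$ modulo the classes $[(-1)^{\nu\smile\nu}]$ with $\nu\in Z^2(\BW(k),\Z/2\Z)$.

\begin{definition}
\label{def:stack}
For a homomorphism $\phi:H\to G$, the \emph{pullback} $\phi^*\cC$ is the frame over $\rho\circ\phi$ with blocks $\cC_{\phi(h)}$.
For frames $\cC,\cC'$ over $\rho,\rho':G\to\BW(k)$, the \emph{stack} $\cS(\cC,\cC')$ is the frame over $\rho+\rho'$ with blocks $\overline{\cC_g\boxtimes\cC'_g}$.
Its structure extends
\begin{align*}
 (X\boxtimes X')\otimes(Y\boxtimes Y')&=(X\otimes Y)\boxtimes(X'\otimes Y'),\\
 (f\boxtimes f')\otimes(u\boxtimes u')&=(-1)^{|f'||u|}(f\otimes u)\boxtimes(f'\otimes u'),
\end{align*}
with unit $\one\boxtimes\one$ and associator $\alpha\boxtimes\alpha'$.
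For categories in $\W_k$, this is the stack of \cite[Definition~4.9]{K}.
Since associators are even,
\begin{equation}
\label{eq:defect-operations}
 O_{\phi^*\cC}=\phi^*O_\cC,\qquad O_{\cS(\cC,\cC')}=O_\cC\,O_{\cC'} .
\end{equation}
\end{definition}

\subsection{Comparisons}

In this subsection $G$ is a group, possibly infinite.

\begin{definition}
Let $\cA,\cC$ be frames over the same $\rho$.
A \emph{comparison} $(F,\theta):\cA\to\cC$ consists of superequivalences $F:\cA_g\to\cC_g$, an even isomorphism $F\one\cong\one$, and homogeneous supernatural isomorphisms $\theta_{X,Y}:F(X\otimes Y)\to FX\otimes FY$ which reduce to the unit identifications when $X$ or $Y$ is $\one$.
Put
\[
 \cL=(\theta_{X,Y}\otimes\id)\,\theta_{X\otimes Y,Z},\qquad
 \cR=(\id\otimes\theta_{Y,Z})\,\theta_{X,Y\otimes Z}.
\]
The \emph{invariant} of the comparison is the pair $(\nu,\omega)$ defined, for $X,Y,Z$ of degrees $g,h,\ell$, by
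\begin{equation}
\label{eq:invariant}
 \nu(g,h)=|\theta_{X,Y}|,\qquad \cR\circ F(\alpha)=\omega(g,h,\ell)\;\alpha\circ\cL .
\end{equation}
Indeed, $\cR\circ F(\alpha)$ and $\alpha\circ\cL$ are proportional by Lemma~\ref{lem:line}, and the equality of their degrees says that $\delta\nu=0$.
An \emph{equivalence} of frames, written $\simeq$, is a comparison with invariant $(0,1)$.
For frames of defect $1$, it is the same thing as a monoidal superequivalence preserving the $G$-grading.
\end{definition}

\begin{lemma}
\label{lem:star}
Let $(F,\theta)$ and $(F',\theta')$ be comparisons with invariants $(\nu,\omega)$ and $(\nu',\omega')$.
The comparison of stacks $(F\boxtimes F',\theta\boxtimes\theta')$ has invariant $(\nu,\omega)\star(\nu',\omega')$.
So does the composite $(FF',\theta\circ F\theta')$, whenever it is defined.
\end{lemma}
\begin{proof}
For the stack, the interchange law shows that the two triple maps are
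\[
 (-1)^{\nu(gh,\ell)\nu'(g,h)}\cL\boxtimes\cL',\qquad
 (-1)^{\nu(g,h\ell)\nu'(h,\ell)}\cR\boxtimes\cR' .
\]
For the composite, supernaturality of $\theta$ shows that they are $\cL\circ F\cL'$ and $\cR\circ F\cR'$, multiplied by the same two signs.
\end{proof}

\begin{proposition}
\label{prop:comparison}
Let $\cA$ and $\cC$ be frames over $\rho$.

(1) A comparison $\cA\to\cC$ exists, and its invariant satisfies
\begin{equation}
\label{eq:defect-change}
 O_\cA=O_\cC\;\delta\omega\;(-1)^{\nu\smile\nu}.
\end{equation}

(2) If $(\nu,\omega)$ is the invariant of one comparison $\cA\to\cC$, then the invariants of all comparisons $\cA\to\cC$ are exactly the pairs $(\nu',\omega')$ with $(\nu,\omega)\sim_G(\nu',\omega')$.

(3) For every pair $(\nu,\omega)$, there is a frame $\cC^{\nu,\omega}$ with a comparison to $\cC$ of invariant $(\nu,\omega)$.
Every frame having such a comparison is equivalent to $\cC^{\nu,\omega}$.
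\end{proposition}
\begin{proof}
(1) Blocks of the same class are superequivalent.
After composing with $\Pi$ on the neutral block if necessary, $F\one$ is evenly isomorphic to $\one$.
Lemma~\ref{lem:line} provides $\theta$.
Its restriction to $X=\one$ or $Y=\one$ is a nonzero multiple of the unit identification, so we can normalize it.

For an ordering $pqr$ of the gaps in $XYZW$, let $\Theta_{pqr}$ be the composite that applies $\theta$ at gap $r$, then at $q$, then at $p$.
For each edge $\sigma\to\sigma'$ in \eqref{eq:edges}, with associator $\alpha_e$, equation \eqref{eq:invariant} and naturality show that $\Theta_{\sigma'}F(\alpha_e)$ is a multiple of $\alpha_e\Theta_\sigma$.
In the order of \eqref{eq:edges}, the five factors are
\[
 \omega(g,h,\ell),\quad\omega(g,h\ell,m),\quad\omega(h,\ell,m),\qquad
 \omega(gh,\ell,m),\quad\omega(g,h,\ell m).
\]
Moreover $\Theta_{312}=(-1)^{\nu(g,h)\nu(\ell,m)}\Theta_{132}$ by \eqref{eq:interchange}.
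Dividing the long path by the short one gives \eqref{eq:defect-change}.

(2) Given comparisons $(F,\theta)$ and $(F',\theta')$, choose homogeneous isomorphisms $\eta:F\Rightarrow F'$, of degree $\lambda(g)$ on $\cA_g$, with $\eta_\one$ compatible with the unit isomorphisms.
By Lemma~\ref{lem:line}, there is a normalized cochain $\beta$ such that
\begin{equation}
\label{eq:beta}
 \beta(g,h)\,\theta'_{X,Y}\,\eta_{X\otimes Y}=(\id\otimes\eta_Y)(\eta_X\otimes\id)\,\theta_{X,Y}.
\end{equation}
Comparing degrees gives $\nu'=\nu+\delta\lambda$.
Let $\eta^{(3)}$ apply $\eta_X$, $\eta_Y$ and $\eta_Z$ in this order.
Using \eqref{eq:beta} twice and \eqref{eq:interchange} once in each line, we get
\begin{align*}
 \beta(g,h)\beta(gh,\ell)\,\cL'\eta&=(-1)^{\nu'(g,h)\lambda(\ell)}\,\eta^{(3)}\cL,\\
 \beta(h,\ell)\beta(g,h\ell)\,\cR'\eta&=(-1)^{\lambda(g)\nu(h,\ell)}\,\eta^{(3)}\cR .
\end{align*}
This is \eqref{eq:gauge}.
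Conversely, given $\lambda$ and $\beta$, put $F'=\Pi^{\lambda(g)}F$ on $\cA_g$, let $\eta$ be $\id$ or $z^{-1}$ accordingly, and define $\theta'$ by \eqref{eq:beta}.

(3) Keep the blocks of $\cC$ and use the product $\Pi^{\nu(g,h)}(X\otimes Y)$.
Let $\theta^0$ be $\id$ or $z$, according as $\nu(g,h)$ is $0$ or $1$, and define the new associator by imposing \eqref{eq:invariant} on $(\id,\theta^0)$.
It is even because $\delta\nu=0$, and it satisfies the unit condition because $\nu$ and $\omega$ are normalized.
Suppose that $(F,\theta):\cA\to\cC$ has invariant $(\nu,\omega)$.
Then $(F,(\theta^0)^{-1}\theta):\cA\to\cC^{\nu,\omega}$ has an invariant of the form $(0,\tilde\omega)$, and its composite with $(\id,\theta^0)$ is $(F,\theta)$.
Lemma~\ref{lem:star} gives $\tilde\omega=1$.
\end{proof}

\section{Frames over cyclic groups}
\label{sec:cyclic}

We build a frame over $\Z/n\Z$ from one over $\mathbb N$, by dividing out an object of degree $n$ that has a half-braiding.
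The defect is then given by the self-braiding of that object.
The same mechanism produces the obstruction to zesting \cite{DGPRZ}, \cite[Section~8.6]{DN}, and a scalar of this kind occurs for Clifford algebras over $\R$ and $\C$ in \cite[Appendix~B]{K}.
The point here is that the half-braiding has a canonical normalization over $k$, for which the square of the scalar can be computed.

Until Proposition~\ref{prop:cyclic}, $n$ is a positive \emph{even} integer.

\subsection{Towers and their half-braidings}

\begin{definition}
A \emph{tower of class $a\in\BW(k)$} is a frame $\cM$ of defect $1$ over the homomorphism $\mathbb N\to\BW(k)$, $j\mapsto ja$.
In a tower we suppress associators and write the tensor product of objects as juxtaposition.
\end{definition}

Towers of every class exist: take $\cM_j=\Mod(A^{\gt j})$ with the external tensor product.

Let $\cM$ be a tower of class $a$, and put $e=\epsilon(a)$.
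We regard $(X,Y)\mapsto YX$ as a superfunctor by $f\boxtimes u\mapsto(-1)^{|f||u|}u\otimes f$.
By Lemma~\ref{lem:line} there are a supernatural isomorphism $R$ and a scalar $\Delta\in k^\times$ with
\begin{equation}
 R_{X,Y}:XY\longrightarrow YX,\qquad R_{Y,X}R_{X,Y}=\Delta\,\id\qquad(X,Y\in\cM_1).
\end{equation}
Proposition~\ref{prop:facts}(3), applied to $A=\End(X)$, shows that $R$ has degree $e$.
For an ordinary central simple algebra, $R$ is a multiple of the Goldman element \cite[\S3.A]{KMRT}.
We write $R_j$ for $R$ acting on the factors $j$ and $j+1$ of a longer product.

\begin{definition}
\label{def:half-braiding}
For $Y,X_1,\dots,X_n\in\cM_1$, put
\begin{equation}
\label{eq:c}
 c_{Y,X_1\cdots X_n}=\Delta^{-n/2}R_n\cdots R_2R_1:\ YX_1\cdots X_n\longrightarrow X_1\cdots X_nY .
\end{equation}
This map is even, and it does not change when $R$ is rescaled.
For a product $Y_1\cdots Y_j$, use \eqref{eq:c} to move first $Y_j$, then $Y_{j-1}$, and so on, across $X_1\cdots X_n$.
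For the empty product $\one$, use the identity.
By Lemma~\ref{lem:line}, these maps extend uniquely to even supernatural isomorphisms $c_{Y,V}:YV\to VY$ for $Y\in\cM_j$ and $V\in\cM_n$.
They satisfy
\begin{equation}
\label{eq:multiplicative}
 c_{YY',V}=(c_{Y,V}\otimes\id)(\id\otimes c_{Y',V}),
\end{equation}
because the two sides are proportional and agree on products of objects of $\cM_1$.
\end{definition}

\begin{lemma}
\label{lem:square}
For $V,V'\in\cM_n$, we have $c_{V',V}\,c_{V,V'}=(-1)^{en/2}\,\id$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:line}, the left side is a scalar independent of $V$ and $V'$.
We may therefore take $V=V'=X^n$ for some nonzero $X\in\cM_1$.
In $\End(X^{2n})$ we have
\begin{equation}
\label{eq:coxeter}
 R_j^2=\Delta,\qquad R_jR_l=(-1)^eR_lR_j\quad(|j-l|\ge2),\qquad
 R_jR_{j+1}R_j=\pm R_{j+1}R_jR_{j+1}.
\end{equation}
The second relation is \eqref{eq:interchange}.
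In the third, the two triple products are proportional by Lemma~\ref{lem:line}, and each has square $\Delta^3$.

Put $E=\End(X^{2n})\otimes_kk(\sqrt\Delta)$ and $u_j=R_j/\sqrt\Delta$.
By \eqref{eq:coxeter} and the Coxeter presentation, $(j\ \,j{+}1)\mapsto\pm u_j$ defines a homomorphism $S_{2n}\to E^\times/\{\pm1\}$.
Thus each permutation has two lifts to $E^\times$, which differ by a sign.
We now compute as in Schur's double covers of the symmetric group.
A transposition is conjugate to $(1\ 2)$, so its lifts have square $1$.
Two disjoint transpositions are simultaneously conjugate to $(1\ 2)$ and $(3\ 4)$, so their lifts commute up to the factor $(-1)^e$.

By Definition~\ref{def:half-braiding}, $c_{X^n,X^n}$ is a product of $n^2$ of the elements $u_j$.
It lifts the permutation $\prod_{j=1}^n(j\ \,n{+}j)$, a product of $n$ disjoint transpositions.
Its square is therefore $(-1)^{e\binom n2}$.
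Finally, $\binom n2\equiv n/2\pmod2$ since $n$ is even.
\end{proof}

Suppose from now on that $na=0$, and let $U\in\cM_n$ be simple.
Then $\End(U)=\End(UU)=k$, so $c_{U,U}$ is a scalar, which we denote by $\chi(U)$.
We have
\begin{equation}
\label{eq:chi}
 \chi(U)^2=(-1)^{\epsilon(a)n/2},\qquad \chi(\Pi U)=-\chi(U).
\end{equation}
The first identity is Lemma~\ref{lem:square}.
The second follows from the supernaturality relation $c_{U,U}(z\otimes z)=-(z\otimes z)c_{\Pi U,\Pi U}$.

\begin{lemma}
\label{lem:tower-stack}
For towers $\cM$ and $\cM'$, the half-braiding of $\cS(\cM,\cM')$ is the extension of $c\boxtimes c'$.
In particular, $\chi(U\boxtimes U')=\chi(U)\chi(U')$.
\end{lemma}
\begin{proof}
On the stack we may take $R''=R\boxtimes R'$.
The interchange law gives $\Delta''=(-1)^{ee'}\Delta\Delta'$ and
\[
 R''_n\cdots R''_1=(-1)^{ee'\binom n2}(R_n\cdots R_1)\boxtimes(R'_n\cdots R'_1).
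\]
The total sign in \eqref{eq:c} is $(-1)^{ee'n/2}(-1)^{ee'\binom n2}=1$.
\end{proof}

\subsection{The quotient frame}

We identify $\Z/n\Z$ with $\{0,\dots,n-1\}$ and write $\gamma(g,h)=\lfloor(g+h)/n\rfloor$ for the carry cocycle.

\begin{definition}
\label{def:quotient}
The frame $\cQ(\cM,U)$ over $\Z/n\Z\to\BW(k)$, $1\mapsto a$, has the blocks $\cM_0,\dots,\cM_{n-1}$.
By Lemma~\ref{lem:line}, $V\mapsto UV$ is a superequivalence $\cM_j\to\cM_{n+j}$.
Hence we can choose fully faithful superfunctors $*$ and even supernatural isomorphisms
\[
 \mu_{X,Y}:XY\longrightarrow U^{\gamma(g,h)}(X*Y)\qquad(X\in\cM_g,\ Y\in\cM_h),
\]
with $X*Y=XY$ and $\mu=\id$ when $\gamma(g,h)=0$.
The tensor product of $\cQ(\cM,U)$ is $*$.

Consider a word $U^rVXYV'$, where $V$ and $V'$ are words in objects of $\cM_0,\dots,\cM_{n-1}$.
Its \emph{contraction} at the gap between $X$ and $Y$ is
\[
 U^rVXYV'\xrightarrow{\ \mu_{X,Y}\ }U^rVU^{\gamma(g,h)}(X*Y)V'
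 \xrightarrow{\ c_{V,U}\ }U^{r+\gamma(g,h)}V(X*Y)V',
\]
where the second arrow is omitted if $\gamma(g,h)=0$.
Contracting the two gaps of $XYZ$ in either order gives even supernatural isomorphisms
\[
 \Lambda_{12}:XYZ\to U^r\bigl((X*Y)*Z\bigr),\qquad
 \Lambda_{21}:XYZ\to U^r\bigl(X*(Y*Z)\bigr),
\]
with $r=\lfloor(g+h+\ell)/n\rfloor$.
The associator is the unique map $\alpha$ with $\Lambda_{21}=(\id_{U^r}\otimes\alpha)\Lambda_{12}$.
The unit condition holds because $c_{\one,U}=\id$.
\end{definition}

\begin{proposition}
\label{prop:quotient-defect}
The defect of $\cQ(\cM,U)$ is $\chi(U)^{\gamma\smile\gamma}$.
\end{proposition}
\begin{proof}
Let $\Lambda_{pqr}$ contract the gaps of $XYZW$ in the order $p,q,r$.
We claim that
\[
 \Lambda_{\sigma'}=(\id\otimes\alpha_e)\Lambda_\sigma
\]
for each edge $\sigma\to\sigma'$ in \eqref{eq:edges}, where $\alpha_e$ is the associator on that edge.
For $213\to231$, $123\to132$ and $312\to321$, the first contractions coincide and the claim is the definition of $\alpha$.
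For $123\to213$, it follows from that definition and the naturality of the last $\mu$.
For $231\to321$, we use \eqref{eq:multiplicative}.
It shows that the first two contractions amount to $\id_X\otimes\Lambda_{12}$ and $\id_X\otimes\Lambda_{21}$ respectively, followed in both cases by moving $X$ across the new copies of $U$ one at a time.
Naturality of the last $\mu$ again gives the claim.

It remains to compare $\Lambda_{132}$ and $\Lambda_{312}$.
They are equal if $\gamma(g,h)=0$ or $\gamma(\ell,m)=0$.
If both carries are $1$, naturality of $c$ and \eqref{eq:multiplicative} give
\begin{align*}
 (\id_U\otimes\mu_{X,Y})\,c_{XY,U}
 &=c_{U(X*Y),U}\,(\mu_{X,Y}\otimes\id_U)\\
 &=\chi(U)\,(\id_U\otimes c_{X*Y,U})(\mu_{X,Y}\otimes\id_U).
\end{align*}
Hence $\Lambda_{312}=\chi(U)^{\gamma(g,h)\gamma(\ell,m)}\Lambda_{132}$ in every case.
The result follows from
\[
 \id\otimes P_{\mathrm{long}}=\Lambda_{321}\Lambda_{123}^{-1},\qquad
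 \id\otimes P_{\mathrm{short}}=\Lambda_{321}\Lambda_{312}^{-1}\Lambda_{132}\Lambda_{123}^{-1}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:quotient}
(1) Up to equivalence, $\cQ(\cM,U)$ depends only on $\cM$ and on the even isomorphism class of $U$.

(2) $\cS\bigl(\cQ(\cM,U),\cQ(\cM',U')\bigr)\simeq\cQ\bigl(\cS(\cM,\cM'),U\boxtimes U'\bigr)$.

(3) Let $\cM$ have class $0$.
If $\chi(U)=1$, then $\cQ(\cM,U)\simeq\cI$.
If $n=2$ and $\chi(U)=-1$, then there is a comparison $\cQ(\cM,U)\to\cI$ with invariant $(\gamma\bmod2,\,1)$.
\end{lemma}
\begin{proof}
(1) Let $\varphi:U\to U_0$ be a homogeneous isomorphism, and let $(*,\mu)$ and $(*^0,\mu^0)$ be choices for $U$ and $U_0$.
The equation
\[
 \mu^0=(\varphi^{\otimes\gamma(g,h)}\otimes\theta)\,\mu
\]
defines a comparison $(\id,\theta):\cQ(\cM,U)\to\cQ(\cM,U_0)$ with $\nu=|\varphi|\gamma$.
If $\varphi$ is even, naturality of $\mu^0$ and $c$ gives
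\begin{equation}
\label{eq:change-U}
 \Lambda^0_{12}=(\varphi^{\otimes r}\otimes\cL)\Lambda_{12},\qquad
 \Lambda^0_{21}=(\varphi^{\otimes r}\otimes\cR)\Lambda_{21},
\end{equation}
and therefore $\omega=1$.

(2) For the stack of the towers, choose the extensions of $*\boxtimes*'$ and $\mu\boxtimes\mu'$.
All maps involved are even, so by Lemma~\ref{lem:tower-stack} the resulting associator is $\alpha\boxtimes\alpha'$.

(3) Let $L\in\cM_1$ be simple.
Then $\End(L)=k$, so $R_{L,L}$ is a scalar $s$ with $s^2=\Delta$.
Thus $c_{L,L^n}=\Delta^{-n/2}s^n=1$, and $c_{L^j,L^n}=\id$ for all $j$.
In particular $\chi(L^n)=1$.
In $\cQ(\cM,L^n)$, write $\mu_{L^g,L^h}=\id\otimes m_{g,h}$, with an even isomorphism $m_{g,h}:L^{g+h-n\gamma(g,h)}\to L^g*L^h$.
Since the half-braidings are identities, the definition of $\alpha$ reads $\alpha\,(m*\id)\,m=(\id*m)\,m$.
Hence the superequivalences $\Mod(k)\to\cM_g$, $k\mapsto L^g$, with the supernatural extensions of the $m_{g,h}$, form an equivalence $\cI\simeq\cQ(\cM,L^n)$.

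If $\chi(U)=1$, then $U$ is evenly isomorphic to $L^n$ by \eqref{eq:chi}, and (1) applies.
If $\chi(U)=-1$, there is an odd isomorphism $\varphi:U\to U_0=L^n$, and the comparison in the proof of (1) has $\nu=\gamma\bmod2$.
For $n=2$, only the value $\omega(1,1,1)$ has to be found.
At this triple the second contraction is the identity in both orders, so
\[
 \Lambda_{12}=\mu\otimes\id,\quad\Lambda_{21}=(c_{X,U}\otimes\id)(\id\otimes\mu),\quad
 \cL=\theta\otimes\id,\quad\cR=\id\otimes\theta .
\]
Since $c_{X,U_0}(\id\otimes\varphi)=(\varphi\otimes\id)c_{X,U}$, the equations \eqref{eq:change-U} hold here as well, with $r=1$.
Thus $\omega=1$.
\end{proof}

\begin{proposition}
\label{prop:cyclic}
Let $n\geq1$ be any integer, and let $a\in\BW(k)$ satisfy $na=0$.

(1) Suppose that $\epsilon(a)=0$, or that $4\mid n$, or that $-1$ is not a square in $k$.
Then there is a frame of defect $1$ over $\Z/n\Z\to\BW(k)$, $1\mapsto a$, whose $m$-fold stack is equivalent to $\cI$ for every $m\ge1$ with $ma=0$.

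(2) Suppose that $i\in k$.
Then there is a frame $\mathcal E$ over $\Z/2\Z\to\BW(k)$, $1\mapsto a_0$, with defect $i^{-\gamma\smile\gamma}$, and a comparison $\cS(\mathcal E,\mathcal E)\to\cI$ with invariant $(\gamma\bmod2,\,1)$.
\end{proposition}
\begin{proof}
(1) First let $n$ be even, and take a tower $\cM$ of class $a$.
By \eqref{eq:chi}, each of the three hypotheses forces $\chi(U)^2=1$; for the third, recall that $\chi(U)\in k$.
Replacing $U$ by $\Pi U$ if necessary, we have $\chi(U)=1$.
Then $\cQ(\cM,U)$ has defect $1$.
By Lemmas~\ref{lem:tower-stack} and~\ref{lem:quotient}(2), its $m$-fold stack is the quotient of a tower of class $ma=0$ by an object with $\chi=1$.
It is trivial by Lemma~\ref{lem:quotient}(3).

If $n$ is odd, then $\epsilon(a)=0$.
Pull back the frame constructed for $2n$ along the homomorphism $\Z/n\Z\to\Z/2n\Z$, $1\mapsto n+1$.

(2) For $n=2$ and $a=a_0$, equation \eqref{eq:chi} allows us to choose $U$ with $\chi(U)=i^{-1}$.
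Put $\mathcal E=\cQ(\cM,U)$.
Since $\chi(U\boxtimes U)=-1$, the assertions follow from Proposition~\ref{prop:quotient-defect} and Lemma~\ref{lem:quotient}.
\end{proof}

\section{Reference categories over \texorpdfstring{$k$}{k}}
\label{sec:reference}

We assemble the cyclic frames into a frame over all of $\BW(k)$, and deduce the existence criterion and the classification.

\subsection{The pentagon obstruction}

\begin{theorem}
\label{thm:universal}
Put $\Omega=1$ if $-1$ is not a square in $k$, and $\Omega=i^{-\epsilon^4}$ otherwise.
There is a frame over the identity map of $\BW(k)$ with defect $\Omega$.
\end{theorem}
\begin{proof}
Write $B=\BW(k)$.

\emph{Step 1: for each finite subgroup $H\subset B$, there is a frame $\cC_H$ over the inclusion with defect $\Omega|_H$.}
Suppose that $-1$ is not a square.
Decompose $H$ into cyclic groups, pull back the frames of Proposition~\ref{prop:cyclic}(1) along the projections, and stack them.
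The defect is $1$ by \eqref{eq:defect-operations}.

Suppose that $i\in k$.
Since frames can be restricted, we may enlarge $H$ so that $a_0\in H$.
Then $H=\langle a_0\rangle\oplus(H\cap\ker\epsilon)$.
Treat the second summand as before, and stack the result with $\epsilon^*\mathcal E$.
On $\Z/2\Z$ we have $\gamma(g,h)=gh$, so the defect is $i^{-\epsilon^4}$.

\emph{Step 2: the choice of $\nu$.}
Fix a frame $\cC$ over $\id_B$, using Proposition~\ref{prop:frames-categories}(3).
For $\nu\in C^2(B,\Z/2\Z)$, put
\[
 f_\nu=\Omega\,O_\cC^{-1}\,(-1)^{\nu\smile\nu}\in C^4(B,k^\times).
\]
For a finite subgroup $H$, let $N_H$ be the set of those $\nu$ for which $\nu|_H$ is a cocycle and $f_\nu|_H$ is a coboundary.
Membership in $N_H$ depends on finitely many values of $\nu$, so $N_H$ is closed in the compact space $C^2(B,\Z/2\Z)$ with the product topology.
It is nonempty: apply Proposition~\ref{prop:comparison}(1) to $\cC_H$ and $\cC|_H$, and extend the resulting $2$-cocycle by zero.
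Also $N_{H+H'}\subset N_H\cap N_{H'}$.
By compactness, some $\nu$ lies in every $N_H$.

\emph{Step 3: the choice of $\omega$.}
Since $B$ is a torsion abelian group, every finite subset lies in a finite subgroup.
Hence $\nu$ and $f_\nu$ are cocycles on $B$.
By Lemma~\ref{lem:local-global}, $f_\nu=\delta\omega$ for some $\omega\in C^3(B,k^\times)$.
By \eqref{eq:defect-change}, the frame $\cC^{\nu,\omega}$ has defect $\Omega$.
\end{proof}

By \eqref{eq:defect-change}, $\Omega$ represents $o_4(k)$.
When $i\in k$, so does $i^{\epsilon^4}=\Omega\,(-1)^{\epsilon^2\smile\epsilon^2}$.

\subsection{Existence of reference categories}

\begin{theorem}
\label{thm:existence}
A Brauer--Wall reference category over $k$ exists if and only if $k$ is not exceptional.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:frames-categories}, a reference category amounts to a frame of defect $1$ over the identity of $\BW(k)$.
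If $-1$ is not a square, Theorem~\ref{thm:universal} provides one.

Let $i\in k$.
By Theorem~\ref{thm:universal} and Proposition~\ref{prop:comparison}, such a frame exists exactly when
\begin{equation}
\label{eq:clifford}
 \delta\omega=(-1)^{\nu\smile\nu}\,i^{x^4}
\end{equation}
is solved by a pair on $\BW(k)$, with $x=\epsilon$.
Solutions can be restricted to $\langle a_0\rangle$ and pulled back along $\epsilon$.
So it is equivalent to solve \eqref{eq:clifford} on $\Z/2\Z$, with $x=\id$.
There the only condition is the one at $(1,1,1,1)$, namely
\[
 \omega(1,1,1)^2=(-1)^{\nu(1,1)}\,i .
\]
It can be met if and only if $k$ contains a primitive eighth root of unity.
\end{proof}

\begin{proposition}
Up to monoidal superequivalence, the number of reference categories over $\F_q$ is $128$ if $q\equiv1\pmod8$, is $2$ if $q\equiv3\pmod4$, and is $0$ if $q\equiv5\pmod8$.
\end{proposition}
\begin{proof}
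The field $k=\F_q$ is exceptional exactly when $q\equiv5\pmod 8$.
In the other cases, put $B=\BW(k)$.
By Theorem~\ref{thm:existence} and \cite[Propositions~4.31 and~5.23]{K}, the number is $|H^3(B,k^\times)|\cdot|\ker Q|$, where $Q:H^2(B,\Z/2\Z)\to H^4(B,k^\times)$ is the homomorphism $[\nu]\mapsto[(-1)^{\nu\smile\nu}]$.
The group $B$ has order four, and is cyclic exactly when $-1$ is not a square \cite[Theorem~3]{Wall}.

If $q\equiv3\pmod4$, then $H^3(B,k^\times)\cong\{\pm1\}$.
The generator $[\gamma]$ is sent by $Q$ to the nontrivial class of $-1$ in $H^4(B,k^\times)\cong k^\times/(k^\times)^4$, so $\ker Q=0$.

If $q\equiv1\pmod8$, then $H_2(B,\Z)=\Z/2\Z$ and $H_3(B,\Z)=(\Z/2\Z)^3$.
Universal coefficients give $|H^3(B,k^\times)|=16$.
The group $H^2(B,\Z/2\Z)$ has order $8$ and is spanned by products $x\smile y$ of homomorphisms.
The class $Q[x\smile y]$ is represented by $(-1)^{x^2\smile y^2}=\delta(i^{x\smile y^2})$, so $Q$ is trivial.
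\end{proof}

\subsection{Classification}

\begin{definition}
Fix a frame $\cU$ over the identity of $\BW(k)$, with defect $i^{-\epsilon^4}$ if $k$ is exceptional and with defect $1$ otherwise.
This is possible by Theorems~\ref{thm:universal} and~\ref{thm:existence}.
For a twist $t=(G,\rho,\nu,\omega)$, put
\[
 \cP(t)=(\rho^*\cU)^{\nu,\omega}.
\]
\end{definition}

\begin{theorem}
\label{thm:classification}
Let $k$ be any field of characteristic not two.
Then $t\mapsto\cP(t)$ induces a bijection from $\Tw_k/{\sim}$ onto the set of monoidal superequivalence classes in $\W_k$.
For a fixed finite group $G$ and a fixed $\rho$, it induces a bijection from the $\sim_G$-classes of solutions of \eqref{eq:twist} onto $d^{-1}(\rho)\subset\cT_k(G)$.
\end{theorem}
\begin{proof}
By \eqref{eq:defect-change}, equation \eqref{eq:twist} says exactly that $(\rho^*\cU)^{\nu,\omega}$ has defect $1$.
Thus $\cP(t)\in\W_k$ by Proposition~\ref{prop:frames-categories}(2).

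Let $\cA\in\W_k$ be labeled by $G$, with degree $\rho$.
By Propositions~\ref{prop:frames-categories}(1) and~\ref{prop:comparison}(1), there is a comparison $\cA\to\rho^*\cU$, and its invariant satisfies \eqref{eq:twist}.
By Proposition~\ref{prop:comparison}(2) and Lemma~\ref{lem:star}, the $\sim_G$-class of this invariant depends only on the class of $\cA$ in $\cT_k(G)$.
By Proposition~\ref{prop:comparison}(2) and~(3), $\cA\simeq(\rho^*\cU)^{\nu,\omega}$ for every $(\nu,\omega)$ in that $\sim_G$-class.
This proves the second assertion.

A monoidal superequivalence $\cP(G,\rho,\nu,\omega)\to\cP(H,\rho',\nu',\omega')$ induces an isomorphism $\phi:G\to H$ on the classes of simple objects.
It preserves endomorphism superalgebras, so $\phi^*\rho'=\rho$.
It is therefore the same thing as such a $\phi$ together with an equivalence of frames onto
\[
 \phi^*\cP(H,\rho',\nu',\omega')=\cP(G,\rho,\phi^*\nu',\phi^*\omega').
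\]
So the first assertion follows from the second.
\end{proof}

\section{Stacking over \texorpdfstring{$k$}{k}}
\label{sec:stacking}

Let $G$ be a finite group.
Proposition~\ref{prop:cyclic} controls the powers of the cyclic frames under stacking, and this suffices to determine $\cT_k(G)$.
By Proposition~\ref{prop:comparison} and Lemma~\ref{lem:star}, the map $(\nu,\omega)\mapsto\cI^{\nu,\omega}$ is an isomorphism from $\SH_k(G)$ onto $\ker d$.
We identify these two groups.

\begin{definition}
If $i\in k$, let $X_k(G)$ be the set of $x\in\Hom(G,\Z/2\Z)$ for which \eqref{eq:clifford} is solved by some pair on $G$.
If $k$ is not exceptional, then $X_k(G)=\Hom(G,\Z/2\Z)$, since a solution can be pulled back from $\Z/2\Z$.
\end{definition}

\begin{lemma}
\label{lem:section}
Put $B'=\BW(k)$ if $-1$ is not a square in $k$, and $B'=\ker\epsilon$ otherwise.
There is a homomorphism $\sigma:\Hom(G,B')\to\cT_k(G)$ with $d\circ\sigma=\id$.
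\end{lemma}
\begin{proof}
The group $\Hom(G,B')$ is killed by $|G|$, so it is a direct sum of cyclic groups by Pr\"ufer's theorem \cite[Theorem~6]{Kaplansky}.
It is therefore enough to lift each $\rho$ of order $m$ to an element killed by $m$.
Decompose the image of $\rho$ into cyclic groups $\langle a_j\rangle$, and write $\rho=\sum_j\rho_j$ accordingly.
Then $ma_j=0$ for all $j$.
Pull back along $\rho_j$ the frame over $\langle a_j\rangle$ given by Proposition~\ref{prop:cyclic}(1), and stack the results.
\end{proof}

\begin{theorem}
\label{thm:stacking}
(1) If $-1$ is not a square in $k$, then $d$ is a split surjection, and
\[
 \cT_k(G)\cong\SH_k(G)\times\Hom(G,\BW(k)).
\]

(2) Let $i\in k$.
Then $X_k(G)$ is a subgroup of $\Hom(G,\Z/2\Z)$, and the image of $d$ consists of the $\rho$ with $\epsilon\circ\rho\in X_k(G)$.
Choose a basis $x_1,\dots,x_r$ of $X_k(G)$, and for each $x_j$ a solution $(\nu_j,\omega_j)$ of \eqref{eq:clifford}.
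Then
\[
 \cT_k(G)\cong\Hom(G,\ker\epsilon)\times\cT',
\]
where $\cT'$ is the abelian group obtained from $\SH_k(G)$ by adjoining generators $y_1,\dots,y_r$ subject to
\begin{equation}
\label{eq:presentation}
 y_j^2=\bigl[\,x_j\smile x_j,\ \omega_j^2\,(-1)^{\nu_j\smile_1\nu_j}\bigr]\in\SH_k(G).
\end{equation}
\end{theorem}
\begin{proof}
Part (1) is Lemma~\ref{lem:section}.

For (2), write $xa_0$ for the homomorphism $g\mapsto x(g)a_0$, and let $\cT'$ be the subgroup of classes whose degree has this form.
Proposition~\ref{prop:facts}(1) and Lemma~\ref{lem:section} give $\cT_k(G)=\operatorname{im}\sigma\times\cT'$.
Let $\mathcal E$ be as in Proposition~\ref{prop:cyclic}(2).
By Proposition~\ref{prop:comparison}, the classes of degree $xa_0$ are those of the frames $\cA=(x^*\mathcal E)^{\nu,\omega}$, where $(\nu,\omega)$ solves \eqref{eq:clifford}.
Hence $X_k(G)$ is a subgroup, the image of $d$ is as stated, and $\cT'$ is an extension of $X_k(G)$ by $\SH_k(G)$.

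For such an $\cA$, Lemma~\ref{lem:star} and Proposition~\ref{prop:cyclic}(2) give comparisons
\[
 \cS(\cA,\cA)\longrightarrow x^*\cS(\mathcal E,\mathcal E)\longrightarrow\cI
\]
with invariants $(0,\omega^2(-1)^{\nu\smile_1\nu})$ and $(x\smile x,1)$.
Composing them, we obtain
\begin{equation}
\label{eq:squaring}
 [\cA]^2=\bigl[\,x\smile x,\ \omega^2(-1)^{\nu\smile_1\nu}\bigr].
\end{equation}
An abelian extension of an elementary abelian $2$-group is presented by its kernel, lifts of a basis, and the squares of these lifts.
This proves \eqref{eq:presentation}.
\end{proof}

\begin{theorem}
\label{thm:splitting}
The degree map is a split surjection if and only if $-1$ is not a square in $k$ or every homomorphism $G\to\Z/2\Z$ lifts to $\Z/4\Z$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:stacking}(1), we may assume that $i\in k$.
By Lemma~\ref{lem:section}, $d$ is then a split surjection exactly when each $xa_0$ is the degree of a class with trivial square.

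If $xa_0$ is the degree of such a class, then \eqref{eq:squaring} and \eqref{eq:gauge} show that $x\smile x$ is a coboundary.
Its cohomology class is the pullback along $x$ of the extension $\Z/4\Z\to\Z/2\Z$, so $x$ lifts.

Conversely, let $\tilde x:G\to\Z/4\Z$ lift $x$.
Apply Proposition~\ref{prop:cyclic}(1) with $n=4$, $a=a_0$ and $m=2$, and pull back along $\tilde x$.
The resulting class has degree $xa_0$ and trivial square.
\end{proof}

\begin{remark}
Let $k$ be exceptional.
The last proof shows that $X_k(G)$ contains every $x$ that lifts to $\Z/4\Z$.
The proof of Theorem~\ref{thm:existence} shows that every $x\in X_k(G)$ vanishes on the elements of order two.
For abelian $G$ these two conditions coincide.
In that case $\rho$ is realized by a category in $\W_k$ if and only if $\epsilon(\rho(g))=0$ whenever $g^2=1$.
\end{remark}

\appendix
\section{Cohomology of torsion abelian groups}

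With general coefficients, a cohomology class of an infinite torsion group need not be detected on finite subgroups.
It is detected when the coefficients are the units of a field.

\begin{lemma}
\label{lem:local-global}
Let $B$ be a torsion abelian group and let $m\ge2$.
A class in $H^m(B,k^\times)$ is trivial if its restriction to every finite subgroup is trivial.
\end{lemma}
\begin{proof}
We use the universal coefficient sequence
\[
 0\to\operatorname{Ext}\bigl(H_{m-1}(B,\Z),k^\times\bigr)\to H^m(B,k^\times)\to\Hom\bigl(H_m(B,\Z),k^\times\bigr)\to0,
\]
which is natural in $B$.
The bar complex shows that $H_j(B,\Z)$ is the filtered colimit of the groups $H_j(H,\Z)$ over the finite subgroups $H$.
So the given class vanishes on $H_m(B,\Z)$, and corresponds to an extension of abelian groups
\[
 1\to k^\times\to E\to T\to0,\qquad T=H_{m-1}(B,\Z).
\]
The group $T$ is torsion, and the extension splits after pullback to each $H_{m-1}(H,\Z)$.
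A finite subgroup of $T$ is finitely presented, so its inclusion factors through one of these groups.
Hence the extension splits over every finite subgroup of $T$.

As $T$ is the direct sum of its primary parts $T_p$, it suffices to find a section over each $T_p$.
Let $E_p\subset E$ be the subgroup of elements of $p$-power order.
By the previous paragraph, $E_p\to T_p$ is surjective.
Its kernel is the group of roots of unity of $p$-power order in $k$, which is divisible or finite.
If it is divisible, the surjection splits.
If it is finite, then the sections over each finite subgroup of $T_p$ form a nonempty finite set.
The inverse limit of these sets is nonempty, and any element of it is a section over $T_p$.
\end{proof}

\end{document}
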